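\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Tmax}{T^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Supercritical gradient absorption gives\\ global well-posedness through blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large nonnegative solutions of $u_t-\Delta u=u^p-\mu|\nabla u|^q$, $\mu>0$, blow up in finite time when $1<q<p$. We prove that the Cauchy and Dirichlet problems are nevertheless globally well posed whenever $q>2p/(p+1)$. In any dimension and without symmetry, every solution has exactly one global continuation which is continuous with values in $[0,\infty]$ and obeys a scale invariant gradient bound. This continuation depends on the data in a Lipschitz way. The exponent is optimal: we determine all the triples $(p,q,\mu)$ for which decaying data can blow up completely.

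After blow-up, the set $\{u=\infty\}$ may invade the space at a finite speed, or it may disappear. We also show that, throughout the range $2p/(p+1)<q<p$, global classical solutions in a bounded domain need not be bounded, nor satisfy a priori estimates.
\end{abstract}

\section{Introduction}

\subsection{The problem}

This paper concerns the continuation after blow-up of nonnegative solutions to
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=u^p-\mu|\nabla u|^q,& t>0,\ x\in\Omega,\\
u=0,& t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x),&x\in\Omega.
\end{cases}
\end{equation}
We always assume that $p,q>1$, $\mu>0$, $N\ge1$, that $\Omega$ is $\RN$ or a uniformly smooth domain of $\RN$, and that
\[
u_0\in X_+:=\{\varphi\in BC^1(\overline\Omega):\ \varphi\ge0,\ \varphi=0\text{ on }\partial\Omega\}.
\]
We say that $u_0$ \emph{decays} if $u_0(x)\to0$ as $|x|\to\infty$; this is no restriction when $\Omega$ is bounded. The existence time of the classical solution is denoted by $\Tmax=\Tmax(u_0)$.

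Chipot and Weissler \cite{CW} introduced \eqref{P} in order to find out how far a gradient absorption can counteract blow-up; see \cite{S01} and \cite[Sections~36--39]{QS} for the literature. Their blow-up results required $q\le q_c$, where
\[
q_c:=\frac{2p}{p+1}\in(1,p)
\]
is the exponent that makes the equation scale invariant. The occurrence of blow-up turned out to be decided by the value $q=p$ instead. Large solutions blow up if $q<p$ \cite{SW}. If $q\ge p$, solutions in bounded domains are global \cite{Fila}, and Souplet and Torebek \cite{ST} recently completed the picture by proving the same for all decaying data in unbounded domains.

For $q<p$, this leaves the following question:
\begin{equation}\label{Q}
\text{Can solutions be continued beyond $\Tmax$, in a unique and stable way?}
\end{equation}
Without the gradient term the answer is essentially negative. Let $p_S=(N+2)/(N-2)_+$. For $p<p_S$, in bounded domains, the solution becomes identically infinite after $\Tmax$ \cite{BC}. For $p>p_S$ certain special solutions can be continued \cite{GV97}, but a continuation need not be unique \cite{FM}.

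For \eqref{P} there is one exceptional value, $q=2$. The function $w=e^{-\mu u}$ then solves the absorption equation $w_t-\Delta w=-\mu^{1-p}w|\log w|^p$, and blow-up becomes the formation of a dead core \cite{KP}. This reduction is unavailable for $q\ne2$. The travelling wave theory of Galaktionov and V\'azquez \cite{GV95,Gal} gives general criteria, mainly in one dimension, for the minimal continuation of a solution to be nontrivial. We know of no earlier result on the uniqueness or stability of a continuation for \eqref{P} with $q\ne2$. We shall see that the answer to \eqref{Q} is positive for all $q>q_c$ and negative for all $q<q_c$.

\subsection{Main results}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $u_k$ be the global classical solution of \eqref{P} with $u^p$ replaced by $f_k(u)$, where
\[
f_k(s):=\int_0^s p\sigma^{p-1}\chi(\sigma/k)\,d\sigma,\qquad k\ge1.
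\]
As in \cite{BC}, the \emph{minimal continuation} is the nondecreasing limit $\bar u:=\lim_k u_k\in[0,\infty]$. It agrees with the classical solution for $t<\Tmax$. The \emph{complete blow-up time} is
\[
T^c:=\inf\{T>0:\ \bar u\equiv\infty\text{ in }(T,\infty)\times\Omega\}\in[\Tmax,\infty].
\]
Our notion of solution makes no reference to an approximation.

\begin{definition}\label{def}
An \emph{extended solution} of \eqref{P} is a continuous map $u:[0,\infty)\times\overline\Omega\to[0,\infty]$ which takes the initial and boundary values, solves the equation classically in the open set $\mathcal R:=\{(t,x)\in(0,\infty)\times\Omega:\ u<\infty\}$, and for each $T>0$ satisfies, with some $K>0$,
\begin{equation}\label{class}
|\nabla u|\le K(1+u)^{(p+1)/2}\quad\text{in }\mathcal R\cap\{t\le T\}.
\end{equation}
\end{definition}

For functions with values in $[0,\infty]$ we use the distance
\[
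d(\varphi,\psi):=\norm{(1+\varphi)^{1-p}-(1+\psi)^{1-p}}_\infty .
\]
The following is our main theorem.

\begin{theorem}[Global well-posedness]\label{thm:wp}
Let $q>q_c$.
\begin{enumerate}
\item For every $u_0\in X_+$, problem \eqref{P} has exactly one extended solution, namely $\bar u$.
\item If $u,v$ are the extended solutions with data $u_0,v_0\in X_+$ of $C^1$ norm at most $M$, then
\begin{equation}\label{lip}
d(u(t),v(t))\le Ce^{C(t-s)}\,d(u(s),v(s)),\qquad 0\le s\le t<\infty,
\end{equation}
where $C$ depends only on $p,q,\mu,\Omega,M$.
\end{enumerate}
\end{theorem}

The second result locates the threshold for complete blow-up, including on the critical curve. It shows that the range in Theorem~\ref{thm:wp} is optimal. Set
\[
\mu_c:=(p+1)\Bigl(\frac{p+1}{2p}\Bigr)^{p/(p+1)},\qquad S(t):=\{x\in\Omega:\ \bar u(t,x)=\infty\},
\]
and consider the condition
\begin{equation}\label{SD}
q>q_c,\qquad\text{or}\qquad q=q_c\ \text{ and }\ \mu\ge\mu_c.
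\end{equation}

\begin{theorem}[Threshold for complete blow-up]\label{thm:threshold}\leavevmode
\begin{enumerate}
\item Assume \eqref{SD}. For every $u_0\in X_+$, $\bar u$ is an extended solution, and $\dist(S(t),\partial\Omega)$ has a positive lower bound independent of $t$. If $u_0$ decays, then $\bar u(t,x)\to0$ as $|x|\to\infty$, uniformly for bounded $t$. In that case every $S(t)$ is a compact subset of $\Omega$, and $T^c=\infty$.
\item Assume that \eqref{SD} fails. Let $0\not\equiv\varphi\in X_+$ decay and let $u_0=\lambda\varphi$ with $\lambda$ large. Then $T^c<\infty$, and \eqref{P} has no extended solution.
\item If $q<q_c$, $p<p_S$ and $\Omega=\RN$, then $T^c=\Tmax$ for every $u_0\in X_+$.
\end{enumerate}
\end{theorem}

For $q_c<q<p$, problem \eqref{P} thus turns into a free boundary problem at time $\Tmax$. The singular set can then expand, but it can also vanish.

\begin{theorem}[The singular set]\label{thm:set}
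Let $q_c<q<p$ and let $u$ be the extended solution of \eqref{P}.
\begin{enumerate}
\item The boundary of $\{u=\infty\}$ has Lebesgue measure zero in $\R^{1+N}$.
\item Let $\Omega=\RN$. There exist $c^*,R>0$, depending only on $N,p,q,\mu$, with the following property. If $u_0$ has compact support, then either $\bigcup_{t>0}S(t)$ is bounded or, for each $\eps\in(0,c^*)$,
\begin{equation}\label{spread}
B_{(c^*-\eps)t}\subset S(t)\subset B_{(c^*+\eps)t}\quad\text{for all large }t.
\end{equation}
The second case occurs whenever $u_0\ge1$ in $B_R$.
\item Let $\Omega$ be bounded. There exist $\mu_1,T_0,C,\omega>0$, depending only on $p,q,\Omega$, such that, for all $\mu\ge\mu_1$ and all $u_0\in X_+$,
\[
\norm{u(t)}_\infty\le Ce^{-\omega t},\qquad t\ge T_0.
\]
\end{enumerate}
\end{theorem}

The last result is about classical solutions. For $\mu=0$ and $p<p_S$, global solutions in a bounded domain are bounded in terms of $\norm{u_0}_\infty$ \cite{Giga}. Unbounded global solutions of \eqref{P} on an interval are known for $q=2<p$; see \cite{Deng} and \cite[Section~4]{S01}, where the question of boundedness is raised for the other values $q\in(q_c,p)$.

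\begin{theorem}[Global classical solutions]\label{thm:global}
Let $q_c<q<p$.
\begin{enumerate}
\item For every $\mu>0$ there is $L>0$ such that, for $\Omega=(-L,L)$ and all $u_0$ in a nonempty open subset of $X_+$, we have $\Tmax=\infty$ and $\lim_{t\to\infty}\norm{u(t)}_\infty=\infty$.
\item Let $\Omega\subset\RN$ be bounded, $\mu\ge\mu_1$ and $0\not\equiv\varphi\in X_+$, and let $u^\lambda$ be the solution with datum $\lambda\varphi$. There is $\lambda^*\in(0,\infty)$ such that $\Tmax(\lambda\varphi)=\infty$ for $\lambda<\lambda^*$ and $\Tmax(\lambda\varphi)\le T_0$ for $\lambda\ge\lambda^*$. Moreover $\sup_{t>0}\norm{u^\lambda(t)}_\infty\to\infty$ as $\lambda\uparrow\lambda^*$.
\end{enumerate}
\end{theorem}

By (ii), the a priori estimate of global solutions and the continuity of $\Tmax$ fail for every $p>1$, in every dimension.

\subsection{Remarks and discussion}

\begin{remark}[The case $q\ge p$]
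Under \eqref{SD} we prove that $|\nabla u_k|\le C(1+u_k)^{p/q}$. For $q\ge p$ this bounds $\nabla\log(1+u_k)$, so that $S(t)$ is either empty or equal to $\Omega$. Theorem~\ref{thm:threshold}(i) then gives back the global existence theorem of \cite{ST}. For $q_c<q<p$ it shows in particular that classical solutions with decaying data blow up neither at infinity nor on the boundary, with no convexity assumption on $\Omega$.
\end{remark}

\begin{remark}[The uniqueness class]
Condition \eqref{class} asks that $(1+u)^{-(p-1)/2}$ have a bounded gradient. For large $u$, this is the bound left invariant by the scaling of $u_t-\Delta u=u^p$. Nothing is assumed about the geometry of the singular set. Some restriction is to be expected, since for $q\le2$ the equation $\Delta u=\mu|\nabla u|^q$ has its own boundary singularities (cf.~\cite{LL}), unrelated to the source. When $q>q_c$ these violate \eqref{class}.
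\end{remark}

\begin{remark}[Other regularizations]
Let $q>q_c$ and replace $f_k$ by any smooth bounded functions $h_k$ such that $h_k(0)=0$, $0\le h_k'(s)\le C(1+s)^{p-1}$ and $h_k(s)\to s^p$ locally uniformly. They need not increase with $k$ or lie below $s^p$. The estimates of Section~\ref{sec:exist} persist, with a larger constant $A$ in Lemma~\ref{lem:phi}. Every limit point of the approximate solutions is thus an extended solution, and by uniqueness the whole sequence converges to $\bar u$.
\end{remark}

\begin{remark}[What is not proved]
For $q=q_c$ and $\mu\ge\mu_c$ we obtain existence but not uniqueness. The constant $\mu_c$ itself already appears, in another normalization, in the study of one-dimensional steady states in \cite{CW}. We also leave open the smoothness of the free boundary.
\end{remark}

\subsection{Strategy}

Existence comes from a Bernstein estimate $|\nabla u_k|\le\phi(u_k)$, where $\phi$ is modelled on the slope of a singular travelling wave, in the spirit of \cite{GV95,Gal}. From \cite{ST} we take the idea that a gradient bound turns a bounded function of $u$ into a subsolution of a linear heat equation. This controls the tails.

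The main point is uniqueness. The linearized equation has the potential $pu^{p-1}$, which is unbounded near the singular set. We measure $u$ instead by the time that $\zeta'=\zeta^p$ needs to blow up from the value $u$. In this variable the source becomes constant, at the price of a quadratic gradient term. Concave changes of unknown of this kind were used in \cite{BCMR} to produce supersolutions, for which that term has a good sign. We need a subsolution, and then its sign is bad. The key observation is that the absorption outweighs it under \eqref{class}, exactly when $q>q_c$. The new nonlinearity is then one-sided Lipschitz all the way to $u=\infty$, and a logarithmic cut-off carries the comparison across the singular set.

When \eqref{SD} fails, we build a compactly supported subsolution which can first be raised to any height and then be moved along any path, at a speed that grows with its height. This forces complete blow-up.

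\subsection{Organization}

Theorem~\ref{thm:threshold}(i) is proved in Section~\ref{sec:exist}, Theorem~\ref{thm:wp} in Section~\ref{sec:unique}, and the rest of Theorem~\ref{thm:threshold} in Section~\ref{sec:complete}. Sections~\ref{sec:set} and \ref{sec:global} contain the proofs of Theorems~\ref{thm:set} and \ref{thm:global}. Appendix~\ref{app} states the standard tools that we use. Everywhere below,
\[
m:=\frac pq,\qquad \beta:=\frac{p-1}2 .
\]
Each of the inequalities $m<1+\beta$, $2m-1<p$ and $(1+\beta)(2-q)<1$ is equivalent to $q>q_c$, and each becomes an equality for $q=q_c$.

\section{The gradient estimate and existence}\label{sec:exist}

\subsection{Gradient barriers}

\begin{lemma}\label{lem:phi}
Assume \eqref{SD} and let $a,M>0$. There exist $C>0$ and functions $\phi=\phi_k\in C^2([0,\infty))$ such that, for all $s\ge0$ and $k\ge1$,
\begin{gather}
M\le\phi(s)\le C(1+s)^m,\label{phi1}\\
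\phi\phi'+a\phi+f_k\le\mu\phi^q,\label{phi2}\\
\phi^2\phi''+f_k'\phi\le\phi'\bigl(f_k+(q-1)\mu\phi^q\bigr).\label{phi3}
\end{gather}
If $q>q_c$, then $\phi$ can be taken independent of $k$.
\end{lemma}

\begin{proof}
\emph{Case $q>q_c$.} Let $\phi=Ay^m$, where $y=H+s$ and $\mu A^q=2q/(q-1)>2$. We have $0\le f_k\le y^p$ and $f_k'\le py^{p-1}$. Hence \eqref{phi2} and \eqref{phi3} follow respectively from
\[
mA^2y^{2m-1}+aAy^m\le y^p,\qquad m(m-1)A^2y^{2m-1}+py^p\le 2py^p .
\]
Since $2m-1<p$ and $m<p$, these inequalities and \eqref{phi1} hold for $H$ large.

\emph{Case $q=q_c$, $\mu\ge\mu_c$.} Now $m=(p+1)/2$. With $\kappa=\sqrt q$ we have
\[
m\kappa^2=p,\qquad \mu_c\kappa^q=p+1,\qquad \mu_cq\kappa^{q-1}=2m\kappa .
\]
Put $\psi(s)=\kappa s^m+Bs$ with $B=(a+1)/(m-1)$. By convexity, $\mu\psi^q\ge(p+1)s^p+2m\kappa Bs^m$. Also $\psi\psi'=ps^p+(m+1)\kappa Bs^m+B^2s$. Therefore
\begin{equation}\label{psi}
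\mu\psi^q-\psi\psi'-a\psi-s^p\ge\kappa s^m-(B^2+aB)s>0,\qquad s\ge s_0,
\end{equation}
for some $s_0$, which we take so large that $\psi(s_0)\ge M$. Choose $b\ge\psi(s_0)$ with $\mu b^q>ab+s_0^p$, and let $\phi$ solve
\begin{equation}\label{TW}
\phi'=\mu\phi^{q-1}-a-f_k/\phi,\qquad\phi(0)=b.
\end{equation}
As long as it exists, $\phi\ge b$ on $[0,s_0]$, and $\phi\ge\psi$ beyond $s_0$ by \eqref{psi}. Moreover $\phi'\le\mu\phi^{q-1}$ and $1/(2-q)=m$. So $\phi$ is global and satisfies \eqref{phi1}. Equation \eqref{TW} and its derivative give \eqref{phi2} and \eqref{phi3} with equality.
\end{proof}

\subsection{The Bernstein estimate}

\begin{proposition}\label{prop:grad}
Assume \eqref{SD} and $\norm{u_0}_{C^1}\le M$. There is $C=C(p,q,\mu,\Omega,M)$ such that
\begin{equation}\label{grad}
|\nabla u_k|\le C(1+u_k)^m\quad\text{in }[0,\infty)\times\overline\Omega,\qquad k\ge1.
\end{equation}
\end{proposition}

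\begin{proof}
Let $\rho>0$ be such that $\Omega$ has an exterior ball of radius $\rho$ at each boundary point ($\rho=1$ if $\Omega=\RN$). Take $\phi$ from Lemma~\ref{lem:phi} with $a=N/\rho$. We show that $\xi:=|\nabla u_k|\le\phi(u_k)$. This is true at $t=0$ by \eqref{phi1}.

\emph{Step 1: the lateral boundary.} Let $B(z,\rho)$ be the exterior ball at $x_0\in\partial\Omega$. Let $W'=\phi(W)$, $W(0)=0$, with $W=\infty$ after its blow-up point if there is one, and set $v(x)=W(|x-z|-\rho)$. By \eqref{phi2}, $-\Delta v\ge f_k(v)-\mu|\nabla v|^q$ in $\Omega\cap\{v<\infty\}$. Also $u_0(x)\le M\dist(x,\partial\Omega)\le v(x)$. Lemma~\ref{lem:comp} gives $0\le u_k\le v$. Since $v(x_0)=0$, we obtain $\xi(t,x_0)\le\phi(0)$.

\emph{Step 2: the interior.} Let $\mathcal L=\partial_t-\Delta+\mu q\xi^{q-2}\nabla u_k\cdot\nabla$. Differentiating the equation gives $\mathcal L\partial_iu_k=f_k'(u_k)\partial_iu_k$, hence $\mathcal L\xi\le f_k'(u_k)\xi$ where $\xi>0$. Also $\mathcal Lu_k=f_k(u_k)+(q-1)\mu\xi^q$. Where $w:=\xi-\phi(u_k)$ is positive, we thus have $\mathcal Lw\le E(u_k,\xi)$, with
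\[
E(s,\xi):=f_k'(s)\xi+\phi''(s)\xi^2-\phi'(s)\bigl(f_k(s)+(q-1)\mu\xi^q\bigr).
\]
By \eqref{phi3}, $E(s,\phi(s))\le0$. On a bounded time interval $u_k$ and $\xi$ are bounded. Hence the drift is bounded and $\mathcal Lw\le C'w$ in $\{w>0\}$, for some $C'$. Lemma~\ref{lem:MP} yields $w\le0$.
\end{proof}

\subsection{Uniform tails}

\begin{lemma}\label{lem:tail}
Let $u$ be an extended solution, and extend $u_0$ by zero outside $\Omega$. Then
\[
\min\{u(t),1\}\le e^{Ct}e^{t\Delta}u_0,\qquad 0\le t\le T,
\]
where $e^{t\Delta}$ is the heat semigroup of $\RN$ and $C$ depends only on $p$ and on $K$ in \eqref{class}.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $\zeta$, constant on $[2,\infty]$, with $\min\{s,1\}\le\zeta(s)\le s$. Then $V=\zeta(u)$ is bounded, of class $C^{1,2}$ in $(0,T]\times\Omega$, and locally constant in $\{u>2\}$. Elsewhere,
\[
V_t-\Delta V\le\zeta'(u)u^p+|\zeta''(u)||\nabla u|^2\le CV,
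\]
because $\zeta''$ vanishes outside $[1,2]$. Now apply Lemma~\ref{lem:MP} to $V-e^{Ct}e^{t\Delta}u_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}(i)}

Let $Y_k=(1+u_k)^{1-p}$. From \eqref{grad}, $mq=p$ and $2m\le p+1$, we get
\[
|\nabla Y_k|\le C,\qquad|\partial_tY_k-\Delta Y_k|\le C .
\]
As $Y_k=1$ on $\partial\Omega$, we have $1-Y_k\le C\dist(x,\partial\Omega)$. This keeps $S(t)$ away from the boundary.

For $0<r\le1$ we have $|Y_k(t,x)-Y_k(s,x)|\le C(r+|t-s|/r)$. This is clear if $\dist(x,\partial\Omega)\le r$. Otherwise it follows by mollifying $Y_k$ in space at scale $r$, since the mollified function has time derivative at most $C/r$ in absolute value. So the $Y_k$ are equicontinuous, uniformly in time, and $\bar u$ is continuous with values in $[0,\infty]$.

Near a point where $\bar u<\infty$, the functions $u_k\le\bar u$ and their gradients are uniformly bounded. By interior parabolic estimates, $\bar u$ is a classical solution there and satisfies \eqref{grad}. Since $m\le1+\beta$, it is an extended solution, with $K$ independent of $T$.

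If $u_0$ decays, then so does $e^{t\Delta}u_0$, uniformly for bounded $t$. The remaining assertions follow from Lemma~\ref{lem:tail}.\qed

\section{Uniqueness and stability}\label{sec:unique}

In this section $q>q_c$.

\subsection{The transformed equation}

Fix a positive function $g\in C^2([0,\infty))$ with $g(s)=s^p$ for $s\ge1$, and set
\[
G(s):=\int_0^s\frac{d\sigma}{g(\sigma)},\qquad 0\le s\le\infty.
\]
Since $g(s)$ is comparable to $(1+s)^p$, the function $G$ is bounded and $\norm{G(\varphi)-G(\psi)}_\infty$ is comparable to $d(\varphi,\psi)$. Where $u$ is a classical solution,
\begin{equation}\label{Geq}
(\partial_t-\Delta)G(u)=F(u,|\nabla G(u)|),\qquad
F(s,\eta):=\frac{s^p}{g(s)}+g'(s)\eta^2-\mu g(s)^{q-1}\eta^q .
\end{equation}
Condition \eqref{class} implies that $|\nabla G(u)|\le K_1(1+u)^{-\beta}$, with $K_1=C(p)K$.

\begin{lemma}[One-sided Lipschitz bound]\label{lem:key}
There is $\Lambda=\Lambda(p,q,\mu,K_1)>0$ such that
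\[
F(b,\eta)-F(a,\eta)\le\Lambda\bigl(G(b)-G(a)\bigr)
\]
whenever $0\le a\le b<\infty$ and $0\le\eta\le K_1(1+b)^{-\beta}$.
\end{lemma}

\begin{proof}
For $s\in[a,b]$ we have $\eta\le K_1(1+s)^{-\beta}$. It suffices to bound $g(s)\partial_sF(s,\eta)$ from above under this constraint, and only large values of $s$ need attention. For $s\ge1$ put $\xi=s^p\eta\le K_1s^{1+\beta}$. Then
\[
g(s)\,\partial_sF(s,\eta)=p(p-1)\frac{\xi^2}{s^2}-\mu p(q-1)\frac{\xi^q}{s}.
\]
If $\xi\le1$, this is at most $p(p-1)$. If $\xi\ge1$, the ratio of the first term to the second is a constant times
\[
\frac{\xi^{2-q}}{s}\le\frac{\max\{1,(K_1s^{1+\beta})^{2-q}\}}{s}.
\]
The right side tends to $0$ as $s\to\infty$, because $(1+\beta)(2-q)<1$. So in this case $\partial_sF\le0$ for large $s$.
\end{proof}

\subsection{Comparison across the singular set}

\begin{proposition}\label{prop:contr}
Let $u,v$ be extended solutions, with possibly different data, and let $0\le s\le t\le T$. With the constant $\Lambda$ associated with the bound \eqref{class} for $u$, we have
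\[
\sup_\Omega\bigl(G(u(t))-G(v(t))\bigr)_+\le e^{(\Lambda+1)(t-s)}\sup_\Omega\bigl(G(u(s))-G(v(s))\bigr)_+ .
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$, and then $k$ such that $G(\infty)-G(k)\le\eps$. Let $R\ge k$. We write $o(1)$ for nonnegative constants, independent of $(t,x)$, that tend to $0$ as $R\to\infty$ with $k$ fixed.

\emph{Step 1: a logarithmic cut-off.} Set
\[
\chi_R(\sigma):=\chi\Bigl(\frac{\log(1+\sigma)}{\log(1+R)}\Bigr),\qquad
z:=\int_0^u\frac{\chi_R(\sigma)}{g(\sigma)}\,d\sigma .
\]
Then $0\le G(u)-z\le G(\infty)-G(R)=o(1)$. Since $u$ is continuous and $\chi_R$ has compact support, $z$ is constant near each point where $u=\infty$. Hence $z\in C^{1,2}((0,T]\times\Omega)$. Where $u<\infty$, put $\eta=|\nabla G(u)|$. Then $|\nabla z|=\chi_R(u)\eta$ and
\begin{equation}\label{zeq}
z_t-\Delta z=\chi_R(u)F(u,\eta)-\chi_R'(u)\frac{|\nabla u|^2}{g(u)}\le\chi_R(u)F(u,\eta)+o(1).
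\end{equation}
Here we used $(1+\sigma)|\chi_R'(\sigma)|\le C/\log(1+R)$ and the bound $|\nabla u|^2\le C(1+u)g(u)$, which is \eqref{class}.

\emph{Step 2: an inequality valid everywhere.} We claim that, at every point of $(0,T]\times\Omega$ and for every number $a$ with $0\le a\le\min\{u,k\}$,
\begin{equation}\label{zineq}
z_t-\Delta z\le F(a,|\nabla z|)+\Lambda\bigl(z-G(a)\bigr)+o(1).
\end{equation}
If $u\le R$, then $z=G(u)$ and $\chi_R(u)=1$, so this follows from \eqref{zeq} and Lemma~\ref{lem:key}.

If $R<u<\infty$, then $|\nabla z|\le\eta\le K_1R^{-\beta}$. As $a\le k$, both $F(a,\eta)$ and $F(a,|\nabla z|)$ are within $o(1)$ of $F(a,0)$. Lemma~\ref{lem:key} gives
\[
F(u,\eta)\le F(a,0)+\Lambda\bigl(G(u)-G(a)\bigr)+o(1).
\]
The right side is nonnegative, since $F(a,0)\ge0$. It therefore also bounds $\chi_R(u)F(u,\eta)$, and \eqref{zineq} follows from \eqref{zeq}.

If $u=\infty$, all derivatives of $z$ vanish, and \eqref{zineq} holds because $F(a,0)\ge0$ and $z\ge G(R)\ge G(a)$.

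\emph{Step 3: conclusion.} Let $D=\sup(G(u(s))-G(v(s)))_+$ and
\[
w:=z-G(v)-(D+\eps)e^{(\Lambda+1)(t-s)}\quad\text{in }[s,T]\times\overline\Omega.
\]
This function is bounded, continuous, and negative on the parabolic boundary. Where $w>0$ we have $G(v)<G(u)-\eps$, hence $v<\min\{u,k\}$. On that set, $v$ is a classical solution with bounded gradient. We subtract \eqref{Geq} for $v$ from \eqref{zineq} with $a=v$. Since $F(a,\cdot)$ is locally Lipschitz, uniformly for $a\le k$, we get
\[
w_t-\Delta w\le C_k|\nabla w|+\Lambda w+o(1)-\eps\quad\text{in }\{w>0\}.
\]
For $R$ large, Lemma~\ref{lem:MP} gives $w\le0$. Let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wp}}

By Section~\ref{sec:exist}, $\bar u$ is an extended solution, with $K$ depending only on $p,q,\mu,\Omega,M$. Applying Proposition~\ref{prop:contr} to $(u,v)$ and to $(v,u)$ gives first uniqueness, and then \eqref{lip}.\qed

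\section{Complete blow-up}\label{sec:complete}

\subsection{A movable subsolution}

In this subsection we assume that $q\ne q_c$, or that $q=q_c$ and $\mu<\mu_c$. We put $\mu_0=0$ in the first case and $\mu_0=\mu$ in the second.

\begin{lemma}\label{lem:Theta}
There exist $R_0>0$ and $\Theta\in C^2(\overline B_{R_0})$ such that $\Theta\le\Theta(0)=1$, $\Theta<0$ on $\partial B_{R_0}$, and
\begin{equation}\label{strict}
\Delta\Theta+\Theta_+^p-\mu_0|\nabla\Theta|^q>0\quad\text{in }\overline B_{R_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta''=\mu_0|\theta'|^q-\theta_+^p$, $\theta(0)=1$, $\theta'(0)=0$. As long as $\theta>0$, we have $\theta'<0$ for $r>0$, and $\theta'$ is bounded because $\theta'^2/2+\theta^{p+1}/(p+1)$ is nonincreasing.

Suppose that $\theta>0$ on $[0,\infty)$. The functions $y=\theta^{-\beta}$ and $\sigma=|\theta'|\theta^{-1-\beta}$ satisfy
\[
y'=\beta\sigma,\qquad y\sigma'=P(\sigma):=1+(1+\beta)\sigma^2-\mu_0\sigma^{q_c}.
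\]
The minimum of $(1+(1+\beta)\sigma^2)\sigma^{-q_c}$ is attained at $\sigma^2=q_c$ and equals $\mu_c$. Hence $\inf P>0$. If $\sigma$ were bounded, we would get $\sigma'\ge c/(1+r)$, which is absurd. So $\sigma\uparrow\infty$, $y\uparrow\infty$, and
\[
\frac{d\log\sigma}{d\log y}=\frac{P(\sigma)}{\beta\sigma^2}\longrightarrow1+\frac1\beta .
\]
Thus $y'\ge y^{1+1/(2\beta)}$ for large $r$ and $y$ blows up, a contradiction.

Hence $\theta$ has a first zero, which is simple by ODE uniqueness. Take $L$ slightly beyond it. Since $\theta''(0)=-1$, there is $c\in(0,1)$ such that $\theta'(r)\le-2cr$ on $[0,L]$ and $\theta(L)+cL^2<0$. The function $\tilde\theta=\theta+cr^2$ is nonincreasing and $|\tilde\theta'|\le|\theta'|$, so that $\tilde\theta''+\tilde\theta_+^p-\mu_0|\tilde\theta'|^q\ge2c$.

For $\rho$ large, the $C^{1,1}$ function $\tilde\theta((|x|-\rho)_+)$ therefore makes the left side of \eqref{strict} at least $c$, almost everywhere in $B_{\rho+L}$. A mollification on a slightly smaller ball gives $\Theta$.
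\end{proof}

We extend $\Theta_+$ by zero outside $B_{R_0}$.

\begin{lemma}\label{lem:move}
There is $c_0>0$ with the following property. Let
\[
J:=\{h>0:\ \mu h^{q(1+\beta)-p}\le\mu_0+c_0\},
\]
and let $h(t)\in J$ and $\gamma(t)\in\RN$ be $C^1$ functions with $|h'|\le c_0h^p$ and $|\gamma'|\le c_0h^\beta$. Then
\[
v(t,x):=h\,\Theta_+\bigl(h^\beta(x-\gamma)\bigr)
\]
satisfies $v_t-\Delta v\le v^p-\mu|\nabla v|^q$ in $\{v>0\}$.
\end{lemma}

\begin{proof}
Let $c>0$ be the minimum of the left side of \eqref{strict}. Since $1+2\beta=p$,
\[
\Delta v+v^p-\mu|\nabla v|^q\ge h^p\bigl(c-c_0\norm{\nabla\Theta}_\infty^q\bigr),\qquad
|v_t|\le C\bigl(|h'|+h^{1+\beta}|\gamma'|\bigr)\le2Cc_0h^p .
\]
It remains to take $c_0$ small.
\end{proof}

The set $J$ has the form $[h_0,\infty)$ if $q<q_c$, $(0,\infty)$ if $q=q_c$, and $(0,h_0]$ if $q>q_c$.

\subsection{A criterion for complete blow-up}

\begin{proposition}\label{prop:complete}
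Assume that \eqref{SD} fails. Let $M\in J$ and $0\le t_0<\Tmax$. If $u(t_0)\ge M$ in a ball $B(x_0,R_0M^{-\beta})\subset\Omega$, then
\[
T^c\le t_1:=t_0+\frac{M^{1-p}}{(p-1)c_0}.
\]
\end{proposition}

\begin{proof}
Let $t_2>t_1$ and $x_2\in\Omega$. Join $x_0$ to $x_2$ by a smooth path in $\Omega$, of length $l$. Let $M'>M$ be so large that $l<c_0(M')^\beta(t_2-t_1)$ and that the $R_0(M')^{-\beta}$-neighborhood of the path lies in $\Omega$.

We use Lemma~\ref{lem:move} on three successive time intervals. First $\gamma=x_0$, $h(t_0)=M$ and $h'=c_0h^p$, until $h=M'$; this happens before $t_1$. Then $h$ and $\gamma$ are constant until $t_1$. Finally $h=M'$ and $\gamma$ runs along the path during $[t_1,t_2]$. The support of $v$ stays in $\Omega$, and $v(t_0)\le u(t_0)$. For large $k$ we have $f_k(v)=v^p$ and $u_k(t_0)=u(t_0)$, so Lemma~\ref{lem:comp} gives $u_k(t_2,x_2)\ge M'$. As $M'$ is arbitrarily large, $\bar u(t_2,x_2)=\infty$.
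\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:threshold}}

(ii) Fix a ball in $\Omega$ on which $\inf\varphi>0$, and then $M\in J$ such that $R_0M^{-\beta}$ is less than its radius. For large $\lambda$, Proposition~\ref{prop:complete} applies with $t_0=0$, so $T^c<\infty$. An extended solution would lie above $\bar u$ by Lemma~\ref{lem:comp}, hence would be identically infinite after $T^c$. This contradicts its continuity at $\partial\Omega$ if $\Omega\ne\RN$, and Lemma~\ref{lem:tail} if $\Omega=\RN$.

\smallskip
(iii) We may assume $\Tmax<\infty$. Let $T_j\uparrow\Tmax$, and let $M_j\to\infty$ be the supremum of $u+|\nabla u|^{1/(1+\beta)}$ over $[0,T_j]\times\RN$. Pick $(t_j,x_j)$ in this set where the quantity is at least $M_j/2$. Then $t_j\to\Tmax$. The functions
\[
v_j(s,y):=M_j^{-1}u\bigl(t_j+M_j^{1-p}s,\ x_j+M_j^{-\beta}y\bigr)
\]
satisfy $v_j\le1$ and $|\nabla v_j|\le1$ for $s\le0$. They solve the equation with $\mu$ replaced by $\mu M_j^{q(1+\beta)-p}$, which tends to $0$.

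By parabolic estimates, a subsequence converges locally uniformly, together with its gradient, to a nontrivial bounded solution $v\ge0$ of $v_s-\Delta v=v^p$ in $(-\infty,0]\times\RN$. By Proposition~\ref{prop:Liouville}, $v(0,\cdot)$ is a constant $2a>0$. For large $j$, Proposition~\ref{prop:complete} therefore applies at $(t_j,x_j)$ with $M=aM_j$. Letting $j\to\infty$ gives $T^c\le\Tmax$.\qed

\section{The singular set}\label{sec:set}

From now on $q_c<q<p$, $\nu:=m-1>0$, and $u=\bar u$ is the extended solution.

\subsection{A local criterion for blow-up}

We use a variant of the self-similar subsolution of \cite{SW}.

\begin{lemma}\label{lem:ignite}
For each $M_*>0$ there exist $R_1,\tau_1>0$ with the following property. If $M\ge M_*$, $t_0\ge0$ and $u(t_0)\ge M$ in a ball $B(x_0,R_1M^{-\nu})\subset\Omega$, then $u(t_0+\tau_1M^{1-p},x_0)=\infty$.
\end{lemma}

\begin{proof}
Let $h'=\delta h^p$, $h(t_0)=M$, and $v=h\theta_+$ with $\theta=1-h^{2\nu}|x-x_0|^2/R_1^2$. Since $1+2\nu<p$ and $(1+\nu)q=p$, we have in $\{v>0\}$
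\[
h^{-p}\bigl(v_t-\Delta v-v^p+\mu|\nabla v|^q\bigr)
\le\Bigl[\delta\bigl((1+2\nu)\theta-2\nu\bigr)-\theta^p\Bigr]
+\frac{2NM_*^{1+2\nu-p}}{R_1^2}+\frac{2^q\mu}{R_1^q}.
\]
Take $\theta_0=\nu/(1+2\nu)$ and $\delta=\theta_0^p/2$. The bracket is at most $-\delta\nu$ if $\theta\le\theta_0$, and at most $-\delta$ if $\theta_0\le\theta\le1$. So $v$ is a subsolution for $R_1$ large. Hence $u(t,x_0)\ge h(t)$ until $h$ blows up, and we conclude by continuity, with $\tau_1=1/((p-1)\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:set}}

(i) By \eqref{grad}, $(1+u)^{-\nu}$ is locally Lipschitz in $x$, with a uniform constant. Next, fix $\tau\in(0,\Tmax)$. For small $h>0$, the functions $u(\tau+h)$ are bounded in $X_+$ and $\norm{u(\tau+h)-u(\tau)}_\infty\le Ch$. Applying \eqref{lip} to the corresponding time translates of $u$, we see that $(1+u)^{1-p}$ is Lipschitz in $t$ on bounded subintervals of $[\tau,\infty)$.

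Let $(t_0,x_0)$ be a boundary point of the closed set $\mathcal S=\{u=\infty\}$. Take $R_1,\tau_1$ from Lemma~\ref{lem:ignite} with $M_*=1$. For small $r>0$ put
\[
\kappa=(p-1)/\nu>2,\qquad M=r^{-1/\nu},\qquad t_1=t_0-\tau_1r^\kappa .
\]
There is $x_1\in\overline B(x_0,R_1r)$ with $u(t_1,x_1)\le M$. Otherwise, by continuity, the lemma would apply at all points near $(t_1,x_0)$, and $(t_0,x_0)$ would be interior to $\mathcal S$.

The Lipschitz bound in $x$ gives $(1+u(t_1))^{1-p}\ge cr^\kappa$ in $B(x_1,cr)$. The Lipschitz bound in $t$ then shows that $u$ is finite in $\{|x-x_1|<cr,\ |t-t_1|<c'r^\kappa\}$, with $c,c'>0$ independent of $r$. Thus $(t_0,x_0)$ is not a density point of $\mathcal S$ for the metric $\max\{|x|,|t|^{1/\kappa}\}$. Lebesgue measure is doubling for this metric, so the density theorem gives $|\partial\mathcal S|=0$.

\medskip
(ii) \emph{Step 1: a reference solution.} Let $J$ be as in Lemma~\ref{lem:move}, fix $M_*\in J\cap(0,1]$, and put $R=R_0M_*^{-\beta}+1$. Let $U_0\in X_+$ be radial, nonincreasing, equal to $1$ in $B_{R-1}$ and to $0$ outside $B_R$. The corresponding extended solution $U$ is radial and nonincreasing, as are its approximations.

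Comparing with the subsolutions of Lemma~\ref{lem:move}, with $h=M_*$ and $\gamma$ linear, we find that $U(t,x)\ge M_*$ for $|x|\le c_0M_*^\beta t$. By Lemmas~\ref{lem:ignite} and \ref{lem:tail}, the singular set of $U(t)$ is, for large $t$, a closed ball of radius $\rho(t)$ with $c_1t\le\rho(t)\le c_2t$, where $c_1,c_2>0$.

If $|z|\le\rho(t)-R$, then $U_0(\cdot-z)\le U(t)$, and hence $U(s,\cdot-z)\le U(t+s)$. For large $t$ and $s$ this gives
\[
\rho(t+s)-R\ge(\rho(t)-R)+(\rho(s)-R).
\]
By superadditivity, $\rho(t)/t$ converges to some $c^*\in[c_1,c_2]$.

\emph{Step 2: general data.} Let $u_0$ vanish outside $B_b$. We use the classical reflection argument. If $|x|\ge|y|+2b$, the hyperplane bisecting $[x,y]$ leaves $B_b$ on the side of $y$. Comparing $u_k$ with its reflection in the other half-space, we get $u(t,y)\ge u(t,x)$.

If $\bigcup_tS(t)$ is unbounded, it follows that $B_R\subset S(t_0)$ for some $t_0$, so that $U_0\le u(t_0)$. If $u_0\ge1$ in $B_R$, the last inequality holds with $t_0=0$. On the other hand, $u_0\le U(t_1)$ as soon as $\rho(t_1)\ge b$. Hence $U(t-t_0)\le u(t)\le U(t+t_1)$ for $t\ge t_0$, and \eqref{spread} follows.

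\medskip
(iii) We may assume that $\Omega\subset\{0<x_1<l\}$. Put $\omega=1/(2l^2)$ and $\delta=\omega^{1/(p-1)}$. Let $W'=A(1+W)^m$, $W(0)=0$. This function blows up at $T_0=1/(A\nu)$, and we set $W=\infty$ afterwards. Fix $A>0$ so small that $W(l)\le\delta/2$.

For $0\le t\le T_0$ let $v(t,x)=W(x_1+T_0-t)$. Where $v$ is finite,
\[
v_t-\Delta v-v^p+\mu|\nabla v|^q\ge\bigl(\mu A^q-A-mA^2-1\bigr)(1+v)^p\ge0,
\]
provided that $\mu\ge\mu_1:=(1+A+mA^2)A^{-q}$. Since $v(0)\equiv\infty$ in $\Omega$, Lemma~\ref{lem:comp} gives $u_k\le v$. In particular $u_k(T_0)\le\delta/2$.

Finally, $\tilde v=\delta e^{-\omega(t-T_0)}\cos(x_1/l)$ satisfies $\tilde v_t-\Delta\tilde v=\omega\tilde v\ge\tilde v^p$ for $t\ge T_0$, and $\tilde v(T_0)\ge\delta/2$ in $\Omega$. Thus $u_k\le\tilde v$ for $t\ge T_0$, and we let $k\to\infty$.\qed

\section{Global classical solutions}\label{sec:global}

\subsection{Steady states in one dimension}

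For $b>0$, let $U_b$ be the even solution of
\[
U''=\mu|U'|^q-U_+^p,\qquad U(0)=b,\quad U'(0)=0.
\]

\begin{lemma}\label{lem:steady}
Each $U_b$ has a first positive zero $L(b)$, which is simple. There exist $L,b_0>0$ and an even continuous map $U_\infty:[-L,L]\to[0,\infty]$ with the following properties.
\begin{enumerate}
\item $U_\infty(0)=\infty$, $U_\infty(\pm L)=0$, and $U_\infty$ is a classical steady state with $U_\infty'\ne0$ for $0<|x|\le L$.
\item For $b\ge b_0$ we have $L(b)<L$, and $U_b<U_\infty$ on $[-L(b),L(b)]$.
\item As $b\to\infty$, $L(b)\to L$ and $U_b\to U_\infty$ locally uniformly in $(-L,L)$, as maps into $[0,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
While it is positive, $U_b$ decreases strictly for $x>0$, its derivative is bounded, and it cannot tend to a positive limit. So $|U_b'|=\psi_b(U_b)$, where $\psi_b>0$ solves
\begin{equation}\label{phase}
\psi\psi'=\mu\psi^q-s^p
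\end{equation}
on $(0,b)$, with $\psi_b(b)=0$. Orbits do not cross, so $\psi_b$ increases with $b$.

The function $b^{-1}U_b(b^{-\beta}x)$ solves the same ODE with $\mu$ replaced by $\mu b^{q(1+\beta)-p}$, which tends to $0$ with $b$. It therefore has a simple zero when $b$ is small. By monotonicity, $\psi_b(0)>0$ for all $b$, and $L(b)=\int_0^bds/\psi_b<\infty$.

Let $\phi$ be as in Lemma~\ref{lem:phi}. Letting $k\to\infty$ in \eqref{phi2}, we see that $\psi_b'>\phi'$ wherever $\psi_b=\phi$. Since $\psi_b(b)<\phi(b)$, this forces $\psi_b<\phi$. Hence $\psi_b$ increases to a positive solution $\psi$ of \eqref{phase} on $[0,\infty)$. If $\mu\psi^q<s^p$ at some point, then $(\psi^2)'$ would stay below a negative constant afterwards, which is impossible. Consequently
\[
c(1+s)^m\le\psi(s)\le C(1+s)^m .
\]
As $m>1$, we can define $L=\int_0^\infty ds/\psi$, and $U_\infty$ by $|x|=\int_{U_\infty(x)}^\infty ds/\psi$. This gives (i).

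For $s\le b$, the point $x\ge0$ where $U_b=s$ minus the point where $U_\infty=s$ is
\begin{equation}\label{diff}
\int_s^b\Bigl(\frac1{\psi_b}-\frac1\psi\Bigr)-\int_b^\infty\frac1\psi .
\end{equation}
The last integral is comparable to $b^{1-m}$ for large $b$. To estimate the first, let $D=\psi-\psi_b>0$. By \eqref{phase},
\[
D'\ge s^p\Bigl(\frac1{\psi_b}-\frac1\psi\Bigr)\ge\frac{s^p}{\psi^2}D,\qquad D(b)\le Cb^m .
\]
Thus $D\le Cb^m\exp(-cb^{p+1-2m})$ on $[0,b/2]$. Since $p+1>2m$, the contribution of $[0,b/2]$ is smaller than any power of $b$. That of $[b/2,b]$ is at most $(b/2)^{-p}D(b)\le Cb^{m-p}=o(b^{1-m})$. So \eqref{diff} is negative for large $b$ and tends to $0$, uniformly in $s\in[0,b]$. This proves (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

(i) Let $\Omega=(-L,L)$ and $I_b=[-L(b),L(b)]$. Consider the data $u_0\in X_+$ such that $u_0\le U_\infty$ in $\Omega$ and $u_0\ge U_{b_0}$ on $I_{b_0}$. By Lemma~\ref{lem:steady}, they form a set with nonempty interior. By comparison $u\le U_\infty$, and the strong maximum principle gives $u<U_\infty$ for $t>0$ and $0<|x|<L$.

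Suppose that $\Tmax<\infty$ and fix $\tau\in(0,\Tmax)$. Then $u<U_\infty$ on the parabolic boundary of $[\tau,\Tmax]\times[-L/2,L/2]$, which is compact. By Lemma~\ref{lem:steady}(iii), $u\le U_b$ there for some large $b$, hence in the whole rectangle. Since $u\le U_\infty(L/2)$ for $|x|\ge L/2$, the solution is bounded up to $\Tmax$. This is a contradiction, so $\Tmax=\infty$.

Let $b^*$ be the supremum of the $b\ge b_0$ such that $u(t)\ge U_b$ on $I_b$ for some $t$, and hence, by comparison, for all later $t$. We must show that $b^*=\infty$. Suppose not. By the uniform estimates of Section~\ref{sec:exist}, there are $t_j\to\infty$ such that $u(t_j+\cdot)$ converges locally uniformly to a continuous map $v:\R\times[-L,L]\to[0,\infty]$, which is a classical solution where it is finite. We have $v\ge U_{b^*}$ on $\R\times I_{b^*}$.

By the strong maximum principle, the zero set of $v(0)$ is open and closed in $\Omega$, hence empty. For the same reason the set $\{v(0)=U_{b^*}\}$, which does not contain $\pm L(b^*)\in\Omega$, is open and closed in $I_{b^*}$, hence empty. So $u(t_j)\ge U_b$ on $I_b$ for some $b>b^*$ and some large $j$, a contradiction.

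\medskip
(ii) By Theorem~\ref{thm:set}(iii), $\Tmax(\lambda\varphi)=\infty$ if $u^\lambda$ is finite on $[0,T_0]\times\overline\Omega$, and $\Tmax(\lambda\varphi)\le T_0$ otherwise. The function
\[
y(\lambda):=\min_{[0,T_0]\times\overline\Omega}(1+u^\lambda)^{1-p}
\]
is nonincreasing by comparison and continuous by \eqref{lip}. Moreover $y(0)=1$, and $y(\lambda)=0$ for large $\lambda$ by Lemma~\ref{lem:ignite}. Its first zero $\lambda^*$ has the required properties.\qed

\appendix

\section{Auxiliary results}\label{app}

\subsection{Local theory}

For $u_0\in X_+$, problem \eqref{P} has a unique maximal classical solution. The functions $u$ and $\nabla u$ are bounded and continuous on $[0,T]\times\overline\Omega$, and $u_t$ is bounded on $[\tau,T]\times\Omega$, for $0<\tau<T<\Tmax$. In the interior, $\nabla u$ is of class $C^{1,2}$, that is, $C^1$ in $t$ and $C^2$ in $x$. If $\Tmax<\infty$, then $\norm{u(t)}_\infty\to\infty$ as $t\uparrow\Tmax$. See \cite[Remark~51.11 and Theorem~35.1]{QS} and \cite[Appendix~A]{ST}.

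The same statements hold with $f_k(u)$ in place of $u^p$. Since $f_k$ is bounded, $u_k$ is global.

\subsection{Comparison principles}

Let $D\subset\RN$ be open, $0\le t_0<t_1<\infty$, and $Q=[t_0,t_1]\times\overline D$.

\begin{lemma}\label{lem:MP}
Let $w:Q\to[-\infty,\infty)$ be continuous, bounded above, and nonpositive on the parabolic boundary. Assume that, in $\{w>0\}$, $w$ is of class $C^{1,2}$ and $w_t-\Delta w\le C(w+|\nabla w|)$. Then $w\le0$.
\end{lemma}

\begin{proof}
Otherwise, with $\tilde w=e^{-Ct}w$ and $\eps>0$ small, the function
\[
\tilde w-\eps\bigl((N+C+1)t+(1+|x|^2)^{1/2}\bigr)
\]
attains a positive maximum off the parabolic boundary. At that point $\tilde w_t-\Delta\tilde w\ge(C+1)\eps$ and $|\nabla\tilde w|\le\eps$. This contradicts $\tilde w_t-\Delta\tilde w\le C|\nabla\tilde w|$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $f$ be $s^p$ or $f_k$. Let $v_1,v_2:Q\to[0,\infty]$ be continuous, with $v_1$ bounded and $v_1\le v_2$ on the parabolic boundary. Assume that, in $\{v_1>v_2\}$, both functions are $C^{1,2}$ with bounded gradients, and are respectively a subsolution and a supersolution of $v_t-\Delta v=f(v)-\mu|\nabla v|^q$. Then $v_1\le v_2$.

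In particular, if $v$ is an extended solution and $u_0\le v(s)$, then $\bar u(t)\le v(s+t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:MP} to $v_1-v_2$. For the last assertion take $f=f_k$, $v_1=u_k$ and $v_2=v(s+\cdot)$, and use \eqref{class}.
\end{proof}

\subsection{A Liouville theorem}

The following known result is used only for Theorem~\ref{thm:threshold}(iii).

\begin{proposition}\label{prop:Liouville}
If $1<p<p_S$, every bounded nonnegative classical solution of $v_t-\Delta v=v^p$ in $(-\infty,0]\times\RN$ is independent of $x$.
\end{proposition}

Indeed, by \cite{Q} there is no positive solution in $\R\times\RN$, so a nontrivial $v$ has a finite maximal existence time $T$. By \cite{Q} and \cite{PQS}, $v\le C(T-t)^{-1/(p-1)}$ for all $t<T$. Nonnegative solutions with this bound are independent of $x$ by \cite{MZ}.

\end{document}
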